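\documentclass{article}
\usepackage{a4wide,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\OP}{\mathrm{O}_{\mathbb{P}}}
\newcommand{\oP}{\mathrm{o}_{\mathbb{P}}}
\newcommand{\toP}{\overset{\mathbb{P}}{\to}}
\allowdisplaybreaks

\title{Nonparametric estimation of trawl processes:\\ Uniform limit theory and optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trawl process is a stationary, infinitely divisible process whose serial dependence is governed by one monotone function, the trawl function. Sauri and Veraart introduced a nonparametric estimator of this function. They proved its asymptotic normality at a fixed lag, under smoothness and decay conditions and with more than four moments. This article establishes a functional central limit theorem for every trawl function and every in-fill, long-span sampling scheme. It requires only a finite fourth moment, and this condition is shown to be necessary. Under the same condition, we derive a Gumbel law for the largest estimation error over any growing range of lags, including the whole half-line. The resulting uniform rates are minimax optimal in the Gaussian model. The theory yields simultaneous confidence bands and a global misspecification test.
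\end{abstract}

\section{Introduction}
\subsection{Overview}
This article is concerned with estimating the trawl function $a$ of a trawl process from $n$ observations at spacing $\Delta_n$, when $\Delta_n\to0$ and the time span $T=n\Delta_n$ diverges. Up to sign and scale, $a$ is the derivative of the autocovariance function. A natural estimator $\hat a$ is therefore a difference quotient of sample autocovariances.

Many questions about $a$, such as whether a parametric model fits, involve all lags at once. They call for a limit theory for the whole curve $\hat a$. We develop such a theory and identify the conditions under which it holds.

\subsection{Related work}
Trawl processes go back to \cite{BN11}; see \cite{BNLSV} for their basic properties and parametric inference. The estimator $\hat a$ is due to Sauri and Veraart \cite{SV}. They prove pointwise consistency under four moments. Their main result, Theorem~2 of \cite{SV}, is a central limit theorem at a fixed lag. It assumes more than four moments, and that $-a'$ is continuous, strictly positive and $\mathrm O(s^{-2-\epsilon})$ at infinity. They leave open the multiple testing problem across lags, and the second-order theory for $a$ itself when $n\Delta_n^3\to\infty$.

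The closest subsequent work is that of Sauri \cite{Sauri}. For a slight modification of $\hat a$, he obtains functional limit theorems for integrals such as $\int_0^tg(\hat a(s))ds$, under similar conditions and $n\Delta_n^3\to0$. The covariance kernel of our limit process already appears there. Convergence of the unintegrated error as a process is not established in either article.

In the Poisson case the problem is that of estimating the service time distribution of an M/G/$\infty$ queue, for which Goldenshluger \cite{G16,G18} gives risk bounds. For weakly dependent time series with more than four moments, Xiao and Wu \cite{XW} prove a Gumbel law for sample autocovariances over $\mathrm O(n^\eta)$ lags, $\eta<1$. They note that their method does not seem to give a limit law over all lags. Stable limits for sample autocovariances of linear processes are due to Davis and Resnick \cite{DR}. Our Gaussian approximation follows the approach to maxima of \cite{CCK}, which Koike \cite{K19,K23} extended to quadratic forms.

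\subsection{Main contributions of this article}
First, we show that $\hat a$, centred at the local average of $a$, satisfies a functional central limit theorem at rate $\sqrt T$ if and only if the L\'evy seed has a finite fourth moment. Nothing is assumed about $a$ beyond its definition, and nothing about the relative speed of $n$ and $\Delta_n$. With two moments, $\hat a$ is still uniformly consistent on $[0,\infty)$, and regularly varying tails lead to a stable limit.

Next, we ask whether the functional limit theorem extends to the whole half-line. It does not, and we determine what replaces it. The largest error is asymptotic to $2\|a\|_2\sqrt{\log T/T}$ and has Gumbel fluctuations. The same analysis covers every growing range of lags, again with four moments only.

Finally, we prove that no estimator has a better uniform rate in the Gaussian model, and we derive feasible simultaneous inference.

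\subsection{Organisation of the article}
Section~\ref{sec:back} recalls the model and the estimator. Section~\ref{sec:theory} states the asymptotic theory, and Section~\ref{sec:app} applies it to misspecification testing. Section~\ref{sec:concl} concludes. All proofs are collected in Appendix~\ref{sec:proofs}.

\section{Background and construction of the estimators}\label{sec:back}
\subsection{L\'evy bases and trawl processes}
We write $|B|$ for the Lebesgue measure of $B\subset\R^2$. A homogeneous L\'evy basis $L$ on $\R^2$ is an independently scattered random measure with $\E e^{i\theta L(B)}=e^{|B|\psi(\theta)}$. Here $\psi$ is the characteristic exponent of an infinitely divisible variable $L'$, the L\'evy seed, with Gaussian variance $b^2$ and L\'evy measure $\nu$. We put $c_4=\int x^4\nu(dx)$, which is finite exactly when $\E|L'|^4<\infty$.

\begin{definition}
A \emph{trawl function} is a continuous, non-increasing, integrable function $a:[0,\infty)\to[0,\infty)$ with $a(0)>0$. The associated \emph{trawl process} is $X_t=L(A_t)$, where $A_t=\{(s,y):s\le t,\ 0\le y\le a(t-s)\}$. We write $A=A_0$.
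\end{definition}

If $\Var(L')=1$, the autocovariance function of $X$ is $\Gamma(h)=\int_{|h|}^\infty a(s)ds$. The modulus of continuity of $a$ is denoted by $\omega$.

\subsection{Estimator construction}
We abbreviate $\Delta=\Delta_n$ and $T=n\Delta$. The data are $X_0,X_\Delta,\dots,X_{(n-1)\Delta}$, with sample mean $\bar X$. Let
\[
\hat\Gamma_l=\frac1n\sum_{k=0}^{n-1-l}(X_{k\Delta}-\bar X)(X_{(k+l)\Delta}-\bar X),
\]
so that $\hat\Gamma_l=0$ for $l\ge n$. With $l=\lfloor t/\Delta\rfloor$, the estimator of \cite{SV} is
\[
\hat a(t)=\frac{\hat\Gamma_l-\hat\Gamma_{l+1}}{\Delta}\quad(t>0),\qquad
\hat a(0)=\frac1{2T}\sum_{k=0}^{n-2}(X_{(k+1)\Delta}-X_{k\Delta})^2 .
\]
As in a remark of \cite{SV}, we centre it at the local average of $a$:
\[
a_n(t)=\frac1\Delta\int_{l\Delta}^{(l+1)\Delta}a(s)ds,\qquad Z_n(t)=\sqrt T\,(\hat a(t)-a_n(t)).
\]
Note that $\sup_t|a_n(t)-a(t)|\le\omega(\Delta)\to0$.

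\section{Asymptotic theory}\label{sec:theory}
\subsection{Consistency}
\begin{assumption}\label{as:basic}
$\Var(L')=1$, and $\Delta\to0$, $T\to\infty$ as $n\to\infty$.
\end{assumption}

\begin{theorem}[Uniform consistency]\label{thm:lln}
Under Assumption~\ref{as:basic}, $\sup_{t\ge0}|\hat a(t)-a(t)|\toP0$.
\end{theorem}

\subsection{Asymptotic Gaussianity -- A functional result}
\begin{assumption}\label{as:four}
$\E|L'|^4<\infty$.
\end{assumption}

Let $\alpha(s)=\mathrm{sign}(s)a(|s|)$ and $\rho(h)=\int_\R\alpha(s)\alpha(s+h)ds$. Under Assumption~\ref{as:four}, let $Z$ be the continuous centred Gaussian process with
\[
\Cov(Z(s),Z(t))=c_4\,a(s\vee t)+\rho(t-s)-\rho(t+s),\qquad s,t\ge0.
\]

\begin{theorem}\label{thm:fclt}
Let Assumption~\ref{as:basic} hold and let $a$ be any trawl function.
\begin{enumerate}
\item If $\E|L'|^4<\infty$, then $Z_n\Rightarrow Z$ in $\ell^\infty[0,H]$ for every $H<\infty$.
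\item If $\E|L'|^4=\infty$ and $a(t)>0$, there are no constants $b_n$ for which $\sqrt T(\hat a(t)-b_n)$ is tight.
\item If $x^\beta\nu(\{|y|>x\})\to c\in(0,\infty)$ as $x\to\infty$, with $2<\beta<4$, then the finite-dimensional distributions of $T^{1-2/\beta}(\hat a-a_n)$ converge to those of $S_\beta(a(\cdot))$. Here $S_\beta$ is the centred, spectrally positive, $\beta/2$-stable L\'evy process with L\'evy tail $cy^{-\beta/2}$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item $\Var Z(t)$ is the asymptotic variance found in \cite{SV}. If $a\in C^1$, then $a_n(t)=a(\lfloor t/\Delta\rfloor\Delta)+\frac12\Delta a'(t)+\mathrm o(\Delta)$ locally uniformly. Part~1 thus gives all three cases of their Theorem~2, in functional form.
\item Part~1 also covers trawl functions which have compact support, are not absolutely continuous, or decay like $1/(t\log^2t)$.
\item By the delta method, $\sqrt T\int_0^t\{g(\hat a)-g(a_n)\}\Rightarrow\int_0^tg'(a)Z$ in $\ell^\infty[0,H]$ for every $g\in C^1$. No growth condition on $g$ is needed; compare \cite{Sauri}.
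\end{enumerate}
\end{remark}

For smooth $a$, the discretisation bias can be reduced to any order without changing the limit. Fix $k\ge1$ and let $l=\lfloor t/\Delta\rfloor$. Define $\hat a^{[k]}(t)$ as the value at $t$ of the polynomial of degree less than $k$ which has the same average as $\hat a$ on each interval $[j\Delta,(j+1)\Delta)$, $l\le j<l+k$.

\begin{corollary}\label{cor:bias}
Let Assumptions~\ref{as:basic} and~\ref{as:four} hold. If $a\in C^k[0,\infty)$ and $n\Delta^{2k+1}\to0$, then $\sqrt T(\hat a^{[k]}-a)\Rightarrow Z$ in $\ell^\infty[0,H]$ for every $H<\infty$.
\end{corollary}

\subsection{The maximal deviation over all lags}
Now let the horizon $H_n\in[1,\infty]$ tend to infinity; the choice $H_n=\infty$ is allowed. The variance of $Z_n(t)$ decreases as $t$ approaches $T$. This is accounted for by the effective horizon $\Lambda_n$ in
\[
\Lambda_n=\int_0^{H_n\wedge T}T^{-t/T}dt,\quad \lambda_n=\sqrt{2\log\Lambda_n},\quad
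\sigma^2=2\int_0^\infty a^2,\quad\sigma_n^2=2\int_0^\infty a_n^2,\quad\kappa=\frac{2a(0)^2}{\sigma^2}.
\]
For a standard exponential variable $\mathcal E$ and an independent Brownian motion $W$, set
\[
\vartheta(d)=\Pb\big(\mathcal E+\sqrt{2d}\,W(j)\le dj\text{ for all }j\in\{1,2,\dots\}\big)>0,\quad 0<d<\infty,\qquad\vartheta(\infty)=1.
\]

\begin{theorem}\label{thm:gumbel}
Let Assumptions~\ref{as:basic} and~\ref{as:four} hold and let $a$ be any trawl function. Then
\[
\lambda_n^{-1}\sup_{0\le t\le H_n}|Z_n(t)|\toP\sigma;\qquad\text{in particular,}\quad
\sqrt{\frac T{\log T}}\,\sup_{t\ge0}|\hat a(t)-a_n(t)|\toP2\|a\|_2 .
\]
Suppose that $\Delta\lambda_n^2\to\delta\in[0,\infty]$. Put $\kappa_n=\kappa$ if $\delta=0$, and $\kappa_n=\vartheta(\kappa\delta)/(\Delta\lambda_n^2)$ otherwise. Then, for all $x\in\R$,
\begin{equation}\label{eq:gumbel}
\Pb\Big(\sup_{0\le t\le H_n}|Z_n(t)|\le\sigma_nu_n(x)\Big)\to\exp(-e^{-x}),\qquad
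u_n(x)=\lambda_n+\frac{x+\log(\kappa_n\lambda_n\sqrt{2/\pi})}{\lambda_n}.
\end{equation}
If $\delta<\infty$, then $\sigma_n$ may be replaced by $\sigma$.
\end{theorem}

Every sampling scheme has subsequences along which $\delta$ exists, so no scheme is excluded. The norming does not involve the law of $L'$.

The logarithmic factor cannot be removed by using another estimator. Let $\mathcal A$ be the class of trawl functions with $a(0)\le2$, $\int a\le2$ and Lipschitz constant at most $4$.

\begin{theorem}[Minimax rate]\label{thm:minimax}
Let Assumption~\ref{as:basic} hold. Let $H_n\in[1,\infty]$ be arbitrary and put $r_n=\sqrt{\log(1+H_n\wedge T)/T}$.
\begin{enumerate}
\item If Assumption~\ref{as:four} holds and $n\Delta^3$ is bounded, then $\sup_{t\le H_n}|\hat a(t)-a(t)|=\OP(r_n)$ uniformly over $a\in\mathcal A$.
\item If $L'\sim N(0,1)$, there is $c>0$ such that, with the infimum taken over all estimators,
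\[
\liminf_{n\to\infty}\ \inf_{\tilde a}\ \sup_{a\in\mathcal A}\Pb_a\Big(\sup_{t\le H_n}|\tilde a(t)-a(t)|\ge cr_n\Big)>0 .
\]
\end{enumerate}
\end{theorem}

\subsection{Intuition behind the main results}
Up to a negligible term, $T\hat a(t)$ is a quadratic form in $L$. Its diagonal part is exactly a subordinator, the quadratic variation of $L$, evaluated at a deterministic time close to $Ta(t)$. This part is responsible for the fourth moment condition and for the stable limit.

The off-diagonal part needs only two moments to be of order $\sqrt T$. Its kernel telescopes in each variable, so that every row and every column has $L^1$-norm at most $2|A|$, however slowly $a$ decays. This replaces the martingale computations of \cite{SV} and explains why the memory of $X$ plays no role.

\subsection{Towards a feasible theory}
Put $\hat\sigma^2=2\int_0^{\sqrt T}\hat a(s)^2ds$. Let $\hat u_n(x)$ be $u_n(x)$ with $\kappa_n$ replaced by $2\hat a(0)^2/\hat\sigma^2$.

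\begin{corollary}[Simultaneous confidence bands]\label{cor:band}
Let Assumptions~\ref{as:basic} and~\ref{as:four} hold, with $H_n\to\infty$ and $\lambda_n\sqrt T\,\omega(\Delta)\to0$. Then
\[
\Pb\big(|\hat a(t)-a(t)|\le\hat\sigma\hat u_n(x)/\sqrt T\text{ for all }0\le t\le H_n\big)\to\exp(-e^{-x}).
\]
\end{corollary}

\section{Application to model misspecification testing}\label{sec:app}
Suppose that a parametric trawl function $\tilde a$ has been fitted to the same data. At a fixed lag, its error is typically of the same order as that of $\hat a$. In the supremum over all lags it is negligible.

\begin{corollary}\label{cor:test}
Let Assumptions~\ref{as:basic} and~\ref{as:four} hold, with $H_n=\infty$ and $\sqrt T\,\omega(\Delta)$ bounded. Let $\tilde a$ be a random trawl function with $\int\tilde a=\OP(1)$ and $\sup_t|\tilde a(t)-a(t)|=\OP(T^{-1/2})$. Then
\[
\Pb\Big(\sup_{t\ge0}|\hat a(t)-\tilde a(t)|>\hat\sigma\hat u_n(x)/\sqrt T\Big)\to1-\exp(-e^{-x}).
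\]
\end{corollary}

This gives a single test for all lags, with no correction for multiplicity or for estimated parameters. By Theorem~\ref{thm:lln}, it is consistent whenever $a$ has positive uniform distance from the model.

\section{Conclusion and discussion}\label{sec:concl}
A finite fourth moment is the exact condition for Gaussian fluctuations of $\hat a$ at rate $\sqrt T$. It also suffices for the limit law of the maximal error over every growing range of lags.

Some questions remain. The lower bound of Theorem~\ref{thm:minimax} is proved for Gaussian seeds and concerns the rate, not the constant. We do not claim that four moments are necessary for Theorem~\ref{thm:gumbel}. Finally, convergence to Gumbel laws is typically slow, and we have not studied the finite sample accuracy of the bands.

\appendix
\section{Proofs of the main results}\label{sec:proofs}
Since $\hat a$ is invariant under shifts of $X$, we take $L$ to be centred. We assume $\Delta\le1$ and $T\ge2$. A \emph{lag} is an integer $0\le l\le n-1$. A \emph{window} is the set of lags with $l\Delta\in[j,j+1)$ for some integer $j$; there are at most $T+1$ windows. Until the end of Section~\ref{sec:gauss}, constants depend only on upper bounds for $a(0)$ and $|A|$, on the law of $L'$, and on the order of the moment considered.

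Let $\alpha_n$ be the step function equal on $[i\Delta,(i+1)\Delta)$ to the average $\alpha_{n,i}$ of $\alpha$ over that interval. Monotonicity of $a$ gives
\begin{equation}\label{eq:alpha}
ta(t)\le|A|,\qquad\alpha_{n,-i-1}=-\alpha_{n,i},\qquad\Delta|i\alpha_{n,i}|\le|A|,\qquad\Delta\sum_i|\alpha_{n,i}|=2|A|.
\end{equation}
For $t\ge T$ we have $\hat a(t)=0$ and $|Z_n(t)|\le|A|/\sqrt T$. We therefore only consider $t<T$, and always write $l=\lfloor t/\Delta\rfloor$.

\subsection{A decomposition of the estimator}
Let $f_k$ be the indicator of $A_{k\Delta}$ for $0\le k\le n-1$, and let $f_k=0$ for other integers $k$. Put $g_k=f_k-f_{k+1}$ and $\mathcal D=\bigcup_{k=0}^{n-1}A_{k\Delta}$, so that $|\mathcal D|\le CT$. For $z\in\mathcal D$, the set $\{k:f_k(z)=1\}$ is an integer interval $\{\mathsf b(z)+1,\dots,\mathsf d(z)\}$. Hence $g_k=\mathbf 1\{\mathsf d=k\}-\mathbf 1\{\mathsf b=k\}$, and
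\begin{equation}\label{eq:g}
\sum_k|g_k|\le2,\qquad\int|g_k|\le2a(0)\Delta\quad(0\le k\le n-2),\qquad\int|g_{-1}|=\int|g_{n-1}|=|A|.
\end{equation}
For $l\in\mathbb Z$ define a kernel on $\mathcal D^2$ by
\begin{equation}\label{eq:K}
K_l(z,w)=\sum_kf_k(z)g_{k+l}(w)=f_{\mathsf d(w)-l}(z)-f_{\mathsf b(w)-l}(z)=f_{\mathsf b(z)+1+l}(w)-f_{\mathsf d(z)+1+l}(w).
\end{equation}
For a kernel $F$, let $F^\top(z,w)=F(w,z)$ and
\[
\|F\|_*=\max\Big\{\sup|F|,\ \sup_z\int|F(z,w)|dw,\ \sup_w\int|F(z,w)|dz\Big\}.
\]

\begin{lemma}\label{lem:kernel}
$K_l$ takes values in $\{-1,0,1\}$ and $\|K_l\|_*\le C$. For lags $l_0\le l_1$ with $h=(l_1-l_0)\Delta\le2$, the kernel $V=\sum_{l_0\le l<l_1}|K_l-K_{l+1}|$ satisfies $\|V\|_*\le C$ and $\|V\|_1\le CTh$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:K}. Summation by parts gives
\[
K_l(z,w)-K_{l+1}(z,w)=-\sum_kg_k(z)g_{k+l+1}(w).
\]
By \eqref{eq:g}, $V\le4$, and each row and column of $V$ has integral at most $4a(0)h+4|A|$. Since $1\le l+1\le n-1$, the indices $k$ and $k+l+1$ cannot both lie in $\{-1,n-1\}$. Thus $\|K_l-K_{l+1}\|_1\le C(n\Delta^2+\Delta)\le CT\Delta$.
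\end{proof}

If $F$ is constant on products $P\times P'$ of cells of a finite partition of $\mathcal D$, put $Q(F)=\sum_{P,P'}F(P,P')L(P)L(P')$. For kernels which vanish on the diagonal blocks $P\times P$,
\begin{equation}\label{eq:iso}
\E[Q(F)Q(F')]=\langle F,F'+F'^\top\rangle .
\end{equation}
The \emph{quadratic variation} of $L$ is $[L](B)=b^2|B|+\sum_{z_i\in B}x_i^2$, where $x_i$ are the jumps of $L$ and $z_i$ their locations. Cut each atom of the partition generated by the $f_k$, by vertical lines, into $2^j$ cells of equal measure. For fixed $n$ and $j\to\infty$, we have $\sum_{P\subset B}L(P)^2\to[L](B)$ in probability for every union $B$ of atoms, as for L\'evy processes. By \eqref{eq:iso}, the limit
\[
J_l=\lim_{j\to\infty}\sum_{P\ne P'}K_l(P,P')L(P)L(P')
\]
exists in $L^2$. For $l\ge0$, $K_l(z,z)$ is the indicator of $B_l=\{\mathsf d-\mathsf b>l\}$. Therefore
\[
Q(K_l)=J_l+M_l+\tau_l,\qquad\tau_l=|B_l|,\qquad M_l=[L](B_l)-\tau_l .
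\]
The sets $B_l$ decrease in $l$. Hence $(M_l)$ has the law of $(S(\tau_l)-\tau_l)$, where $S$ is the subordinator with drift $b^2$ whose L\'evy measure is the image of $\nu$ under $x\mapsto x^2$. Moreover, $\tau_l=\E Q(K_l)=(n-l)\Gamma(l\Delta)-(n-l-1)\Gamma((l+1)\Delta)$, so
\begin{equation}\label{eq:tau}
|\tau_l-Ta_n(l\Delta)|=|\Gamma((l+1)\Delta)-l\Delta\alpha_{n,l}|\le|A|.
\end{equation}

\begin{lemma}\label{lem:dec}
The quantity $\sup_{t<T}|T\hat a(t)-Q(K_l)|$ is $\oP(\sqrt T)$, and it is $\OP(T^{1/4})$ under Assumption~\ref{as:four}. In particular, $Z_n(t)=T^{-1/2}(J_l+M_l)+\oP(1)$ uniformly in $t<T$.
\end{lemma}
\begin{proof}
Expanding the definitions gives
\[
T\hat a(t)-Q(K_l)=\bar X^2-\bar X(X_{l\Delta}+X_{(n-1-l)\Delta})\quad(t>0),\qquad T\hat a(0)-Q(K_0)=-\tfrac12(X_0^2+X_{(n-1)\Delta}^2).
\]
We have $\E\bar X^2\le|A|$, and $\E\bar X^2\to0$ because $\Gamma$ vanishes at infinity. In a window starting at $k_0$,
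\[
X_{k\Delta}-X_{k_0\Delta}=L(\{k_0\le\mathsf b<k\})-L(\{k_0\le\mathsf d<k\}).
\]
Each term on the right is a martingale in $k$, in its own filtration, and involves a set of measure at most $a(0)$. By Doob's inequality, $\E\max_k|X_{k\Delta}|^p\le CT$ for $p=2$, and also for $p=4$ under Assumption~\ref{as:four}. The last claim uses \eqref{eq:tau}.
\end{proof}

Let $W$ be a Brownian motion on $\R$ and define
\begin{gather*}
Y(t)=\int\alpha(s+t)W(ds),\qquad Y_n(l)=\int\alpha_n(s+l\Delta)W(ds),\\
N_l=w_l\frac{Y_n(l)-Y_n(-l-1)}{\sqrt2},\qquad w_l^2=1-\frac{l+1}n .
\end{gather*}
The sequence $Y_n$ has covariance function $\rho_n(r)=\Delta\sum_i\alpha_{n,i}\alpha_{n,i+r}$. Since $\alpha_n\to\alpha$ in $L^2$, we have $\sup_r|\rho_n(r)-\rho(r\Delta)|\to0$.

\begin{lemma}\label{lem:cov}
Uniformly over lags $l,l'$,
\[
T^{-1}\Cov(J_l,J_{l'})=w_lw_{l'}\{\rho_n(l-l')-\rho_n(l+l'+1)\}+\mathrm O(1/T)=\Cov(N_l,N_{l'})+\mathrm O(1/T).
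\]
\end{lemma}
\begin{proof}
Summation by parts gives $K_s^\top=-K_{-s-1}$. By \eqref{eq:iso}, the covariance is $\langle K_l,K_{l'}\rangle-\langle K_l,K_{-l'-1}\rangle$, and
\[
\langle K_l,K_s\rangle=-\sum_{j,k}\langle f_j,g_k\rangle\langle g_{j+l},f_{k+s+1}\rangle .
\]
Each factor is at most $|A|$ in modulus, and $\sum_k|\langle f_j,g_k\rangle|\le2|A|$. So the terms in which $k$ or $j+l$ lies in $\{-1,n-1\}$ contribute $\mathrm O(1)$.

For $0\le j\le n-1$ and $0\le k\le n-2$ we have $\langle f_j,g_k\rangle=\Delta\alpha_{n,k-j}$. Hence each remaining term equals $\Delta^2\alpha_{n,i}\alpha_{n,i'}$, with $i=k-j$ and $i'=i+s-l$. For given $i$, the index $j$ runs through the intersection of $[0,n-2-l]$ with
\[
[-i,\,n-2-l'-i]\ \text{ if }s=l',\qquad[l'-i,\,n-2-i]\ \text{ if }s=-l'-1.
\]
In both cases the two intervals contain $nw_l^2$ and $nw_{l'}^2$ integers, and their corresponding endpoints differ by at most $|i|+|i'|$. The number of values of $j$ is therefore $nw_lw_{l'}+\mathrm O(|i|+|i'|)$. By \eqref{eq:alpha}, $\langle K_l,K_s\rangle=Tw_lw_{l'}\rho_n(s-l)+\mathrm O(1)$.
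\end{proof}

\subsection{Moment estimates}
For $R\ge1$, let $L_1$ consist of the Gaussian part of $L$ and its compensated jumps of modulus at most $R$. Let $L_2$ consist of the compensated jumps with modulus in $(R,R']$, where $R'\le\infty$. We write $v_i$ for the variance of the seed of $L_i$, and $Q_1$ for the form $Q$ built from $L_1$. We define $J_l^{ij}$ like $J_l$, with $L_i(P)L_j(P')$ in place of $L(P)L(P')$. The $k$th cumulant of the seed of $L_1$ is at most $R^{k-2}$ in modulus, for $k\ge2$.

\begin{lemma}\label{lem:cum}
If $\|F\|_*\le C$, the $r$th cumulant of $Q_1(F)$ is at most $CR^{2r}T$ in modulus. Consequently $\|Q_1(F)-\E Q_1(F)\|_p\le CR^2\sqrt T$ for every even $p$.
\end{lemma}
\begin{proof}
By the Leonov--Shiryaev formula \cite{LS}, the cumulant is a sum over those partitions of the $2r$ factors $L_1(P)$ which connect the $r$ pairs. Each block carries a cumulant of the seed and one integration variable in $\mathcal D$. The integrand is a product of $r$ copies of $F$, which are the edges of a connected multigraph on the blocks.

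Choose a spanning tree and bound the other edges by $\sup|F|$. Then integrate out the leaves one at a time. Each costs at most $\|F\|_*$, and the last vertex costs $|\mathcal D|$. The moment bound follows by expressing centred moments through cumulants.
\end{proof}

\begin{lemma}\label{lem:max}
Let $l_0\le l_1$ be lags with $h=(l_1-l_0)\Delta\le2$, and let $J^*=\max_{l_0\le l\le l_1}|J_l^{ij}-J_{l_0}^{ij}|$. Then $\|J^*\|_2\le C\sqrt{v_iv_jTh}$. If the jumps of $L_i$ and $L_j$ are bounded by $R_i,R_j\ge1$, then for every even $p$,
\[
\|J^*\|_p\le C\big(\sqrt{v_iv_jTh}+R_iR_jT^{1/p}\big).
\]
The same bounds, with $h$ replaced by $1$, hold for $\max_{l_0\le l\le l_1}|J_l^{ij}|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:kernel}, each claim concerns kernels $F_0=0,F_1,F_2,\dots$ whose variation $V=\sum_k|F_k-F_{k-1}|$ satisfies $\|V\|_*\le C$ and $\|V\|_1\le CTh$. By Fatou's lemma we may work with off-diagonal sums over a partition with $|P|\le1$. Put $\xi_P=L_i(P)$ and $\xi'_P=L_j(P)$.

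We first decouple and symmetrise in the standard way \cite{dlPG}. The sum over $P\ne P'$ is four times the average, over all sets $\mathcal C$ of cells, of the sum over $P\in\mathcal C$, $P'\notin\mathcal C$. So we may fix $\mathcal C$ and restrict all sums in this way. The variables involved are now independent and centred. At the cost of a constant factor, we may multiply them by independent random signs.

Call the resulting sums $U_k$, let $\E'$ denote expectation over the signs, and put
\[
s_k=\sum_{P,P'}|F_k-F_{k-1}|(P,P')\,\xi_P^2\xi_{P'}'^2,\qquad q=\max(p,4).
\]
We have $(F_k-F_{k'})^2\le C\sum_{k<r\le k'}|F_r-F_{r-1}|$. Two applications of Khintchine's inequality therefore give $\E'|U_k-U_{k'}|^q\le C(\sum_{k<r\le k'}s_r)^{q/2}$. By \cite[Theorem~1]{Mor}, such increment bounds with exponent $q/2>1$ imply $\E'\max_k|U_k|^q\le C(\sum_ks_k)^{q/2}$. Hence
\[
\E\max_k|U_k|^p\le C\,\E\Big(\sum_P\xi_P^2\Theta_P\Big)^{p/2},\qquad\Theta_P=\sum_{P'}V(P,P')\xi_{P'}'^2 .
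\]
For $p=2$ the right-hand side is at most $Cv_iv_j\|V\|_1$.

For $p>2$ we use Rosenthal's inequality $\E(\sum\eta_k)^r\le C\{(\sum\E\eta_k)^r+\sum\E\eta_k^r\}$ for independent $\eta_k\ge0$, together with $\E\xi_P^p\le C|P|R_i^p$. Applied conditionally on $\xi'$, it gives the bound
\[
C\,\E\Big(v_i\sum_P|P|\Theta_P\Big)^{p/2}+CR_i^p\sum_P|P|\,\E\Theta_P^{p/2}.
\]
Applied again, it gives $\E\Theta_P^{p/2}\le CR_j^p$ and $\E(\sum_P|P|\Theta_P)^{p/2}\le C\{(v_j\|V\|_1)^{p/2}+R_j^pT\}$. The lemma follows.
\end{proof}

\subsection{Proofs of consistency and of the functional limit theorem}
In this part $R$ is fixed and $R'=\infty$. Thus $J-J^{11}=J^{12}+J^{21}+J^{22}$, and $v_2\to0$ as $R\to\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:lln}]
Summing the bounds of Lemma~\ref{lem:max} over the windows, we get
\[
\|\max_l|J_l-J_l^{11}|\|_2\le C\sqrt{v_2}\,T,\qquad\|\max_l|J_l^{11}|\|_4\le CR^2T^{3/4}.
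\]
Letting $n\to\infty$ and then $R\to\infty$ shows that $\max_l|J_l|=\oP(T)$. The law of large numbers for $S$ gives $\max_l|M_l|=\oP(T)$. Now apply Lemma~\ref{lem:dec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fclt}]
\emph{Part 1: Finite-dimensional distributions.} We have $Q_1(K_l)-\E Q_1(K_l)=J_l^{11}+M_l^1$, where $M^1_l$ is the centred version of $[L_1](B_l)$. The two parts are uncorrelated, because every off-diagonal product has a centred factor independent of the quadratic variation of any given cell. By Lemma~\ref{lem:cov} and \eqref{eq:tau}, the covariance function of $T^{-1/2}Q_1(K_l)$ converges to
\[
a(s\vee t)\int_{|x|\le R}x^4\nu(dx)+v_1^2\{\rho(t-s)-\rho(t+s)\}.
\]
By Lemma~\ref{lem:cum}, the cumulants of order $r\ge3$ of any linear combination tend to zero. So the centred finite-dimensional distributions are asymptotically Gaussian. Finally,
\[
T^{-1}\E(J_l+M_l-J_l^{11}-M_l^1)^2\le Cv_2+C\int_{|x|>R}x^4\nu(dx),
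\]
and we let $R\to\infty$.

\emph{Part 1: Tightness.} We have $\tau_l/T\to a(t)$ uniformly, and $a$ is continuous. Donsker's theorem for $S$ shows that $T^{-1/2}M_l$ is asymptotically equicontinuous in $t$. By Lemma~\ref{lem:max},
\[
\big\|\sup_{t\le H}T^{-1/2}|J_l-J_l^{11}|\big\|_2\le C\sqrt{(H+1)v_2}.
\]
Cover $[0,H]$ by intervals of length $\epsilon<1$. By the same lemma, the fourth moment of the largest oscillation of $T^{-1/2}J_l^{11}$ over these intervals is at most
\[
C(H/\epsilon+1)\{(\epsilon+\Delta)^2+R^8/T\}.
\]
Letting $n\to\infty$, then $\epsilon\to0$, then $R\to\infty$ gives asymptotic equicontinuity of $Z_n$.

\emph{Part 2.} By Lemmas~\ref{lem:dec} and~\ref{lem:cov}, $Z_n(t)=T^{-1/2}M_l+\OP(1)$. For $\theta\ne0$,
\[
-\log\big|\E e^{i\theta M_l/\sqrt T}\big|=\tau_l\int\{1-\cos(\theta x^2/\sqrt T)\}\nu(dx).
\]
By Fatou's lemma, the lower limit of this expression is at least $a(t)\theta^2c_4/2=\infty$. So the characteristic functions of $T^{-1/2}M_l$ tend to zero away from the origin, and no recentring makes the sequence tight.

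\emph{Part 3.} The L\'evy tail of $S$ is asymptotic to $cy^{-\beta/2}$. By the stable limit theorem, $T^{-2/\beta}(S(Ts)-Ts)$ converges to $S_\beta(s)$ as a L\'evy process. Since $\tau_l/T\to a(t)$ and
\[
T^{1-2/\beta}(\hat a(t)-a_n(t))=T^{-2/\beta}M_l+\OP(T^{1/2-2/\beta}),
\]
the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bias}]
We can write $\hat a^{[k]}(t)=\sum_{j<k}c_j(t)\hat a((l+j+\frac12)\Delta)$. The weights are fixed polynomials in $t/\Delta-l$ and sum to one. By Taylor's formula, the same combination of values of $a_n$ equals $a(t)+\mathrm O(\Delta^k)$ locally uniformly. By asymptotic equicontinuity, the same combination of values of $Z_n$ equals $Z_n(t)+\oP(1)$, also locally uniformly. Finally, $\sqrt T\Delta^k\to0$.
\end{proof}

\subsection{Gaussian approximation over all lags}\label{sec:gauss}
From now on Assumption~\ref{as:four} holds, $R=T^{1/7}$ and $R'=T^{1/4}$. Then $v_2\le1-v_1\le c_4T^{-2/7}$.

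We use the following consequence of Dudley's entropy bound. Let $U$ be a centred Gaussian process on a finite subset of an interval of length $h$, with $\Var U(t)\le s^2$ and $\E(U(t)-U(t'))^2\le C|t-t'|$. Then
\begin{equation}\label{eq:dudley}
\|\max|U|\|_p\le Cs\sqrt{\log(2+h/s^2)}.
\end{equation}
The increment condition holds for any moving average of $W$ whose kernel is bounded and of bounded variation. It therefore holds for $Y_n(l)$ and $N_l$, viewed as functions of $l\Delta$.

\begin{lemma}\label{lem:gauss}
There is $c>0$ such that, for every set $\mathcal S$ of lags, the L\'evy distance between the laws of $T^{-1/2}\max_{\mathcal S}|J_l^{11}|$ and $\max_{\mathcal S}|N_l|$ is at most $CT^{-c}$.
\end{lemma}
\begin{proof}
Let $p$ be a large even integer. Split the lags into at most $T^2+1$ blocks of $\lceil1/(T\Delta)\rceil$ consecutive values. Each block has length less than $1/T$ in time. By Lemma~\ref{lem:max} and \eqref{eq:dudley}, the largest oscillation of $T^{-1/2}J^{11}$ or of $N$ within a block has $L^p$-norm at most $CT^{3/p-3/14}$. So we may assume that $\mathcal S$ has at most $T^2+1$ elements.

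Fix a partition and put $\xi_P=L_1(P)$. Let $\tilde K_l$ be $K_l+K_l^\top$ with the diagonal blocks removed, and set
\[
\eta_{l,P}=\sum_{P'}\tilde K_l(P,P')\xi_{P'},\qquad U_l=\frac1{2\sqrt T}\sum_P\xi_P\eta_{l,P},\qquad\Xi_{ll'}=\frac{v_1}{2T}\sum_P|P|\eta_{l,P}\eta_{l',P}.
\]
Then $\eta_{l,P}$ is independent of $\xi_P$, and $U_l$ is affine in $\xi_P$ with slope $\eta_{l,P}/\sqrt T$. The $r$th cumulant of $\eta_{l,P}$ is at most $CR^{r-2}$ in modulus, so $\|\eta_{l,P}\|_p\le CR$.

Next, $\Xi_{ll'}=v_1Q_1(F)/(2T)$ with $F(z,w)=\int\tilde K_l(y,z)\tilde K_{l'}(y,w)dy$, and $\|F\|_*\le C$. Lemma~\ref{lem:cum} gives $\|\Xi_{ll'}-\E\Xi_{ll'}\|_p\le CR^2T^{-1/2}$. As the partition is refined, $U_l\to T^{-1/2}J_l^{11}$ and $\E\Xi_{ll'}\to v_1^2\Cov(J_l,J_{l'})/T$. By Lemma~\ref{lem:cov}, the latter limit is $\Cov(N_l,N_{l'})+\mathrm O(T^{-2/7})$.

For smooth $\varphi$ with bounded derivative we have Stein's identity
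\[
\E[\xi_P\varphi(\xi_P)]=v_1|P|\,\E\varphi'(\xi_P+\zeta).
\]
Here $\zeta$ is independent of $\xi_P$. It is the product of a uniform variable on $[0,1]$ and an independent variable with law $v_1^{-1}(b^2\mathrm{Dirac}_0+x^2\mathbf 1_{|x|\le R}\,\nu(dx))$. For exponentials, the identity is the derivative of the L\'evy--Khintchine formula, and it extends by Fourier inversion and approximation. Note that $v_1\E|\zeta|\le\int|x|^3\nu(dx)\le C$.

Let $\phi:\R^{\mathcal S}\to[0,1]$ be smooth. Let $m_k$ be the supremum of the sum of the moduli of its $k$th partial derivatives. Take $N$ independent of $U$, and differentiate $\E\phi(\sqrt s\,U+\sqrt{1-s}\,N)$ in $s$. We apply Stein's identity to each $\xi_P$ and Gaussian integration by parts to $N$. Removing the shift by $\zeta$ with the mean value theorem, we obtain
\[
|\E\phi(U)-\E\phi(N)|\le m_2\,\E\max_{l,l'}|\Xi_{ll'}-\Cov(N_l,N_{l'})|+\frac{Cm_3}{T^{3/2}}\sum_P|P|\,\E\max_l|\eta_{l,P}|^3 .
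\]
We bound the maxima by $L^p$-norms and refine the partition. This yields
\[
|\E\phi(T^{-1/2}J^{11})-\E\phi(N)|\le C(m_2+m_3)T^{6/p}\big(T^{-2/7}+R^3T^{-1/2}\big)\le C(m_2+m_3)T^{-1/15}.
\]
Given $y$ and $\epsilon\in(0,1)$, a smooth step function of the log-sum-exp of the $\pm x_l$ gives a function $\phi$ with
\[
\mathbf 1\{\max|x_l|\le y\}\le\phi(x)\le\mathbf 1\{\max|x_l|\le y+\epsilon\},\qquad m_2+m_3\le C\epsilon^{-3}\log^2T;
\]
see \cite[Appendix~A]{CCK}. It remains to take $\epsilon=T^{-1/50}$.
\end{proof}

The product of two large jumps need not be polynomially smaller than $\sqrt T$. The next lemma shows that such products affect few lags.

\begin{lemma}\label{lem:big}
There are $c>0$ and variables $\Pi_l$ with $\max_l|\Pi_l|=\OP(\sqrt T)$ such that
\[
\sup_{t<T}\big|Z_n(t)-T^{-1/2}(J_l^{11}+M_l+\Pi_l)\big|=\OP(T^{-c}).
\]
Moreover, $\Pi_l=0$ outside a random family $\mathcal W$ of windows. This family is independent of $L_1$, and it contains any given window with probability at most $CT^{-1/7}$.
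\end{lemma}
\begin{proof}
The probability of a jump of modulus above $T^{1/4}$ in $\mathcal D$ is at most $CT\nu(\{|x|>T^{1/4}\})\to0$. If there is none, $L-L_1-L_2$ is a constant multiple of Lebesgue measure on $\mathcal D$. Replacing $L$ by $L_1+L_2$ then changes neither $\hat a$ nor $[L]$. The remainder estimate in the proof of Lemma~\ref{lem:dec} applies equally to $L_1+L_2$. So it suffices to treat $J^{12}$, $J^{21}$ and $J^{22}$.

By Lemma~\ref{lem:max},
\[
\big\|\max_l(|J_l^{12}|+|J_l^{21}|)\big\|_p\le CT^{1/p}\big(T^{1/2-1/7}+T^{1/7+1/4+1/p}\big),
\]
which is $\mathrm O(T^{1/2-c})$ for large $p$.

Let $(z_i,x_i)$ be the finitely many jumps of $L_2$ in $\mathcal D$, and put $\Pi_l=\sum_{i\ne i'}x_ix_{i'}K_l(z_i,z_{i'})$. Let $\mu=\int_{R<|x|\le R'}|x|\nu(dx)\le c_4R^{-3}$. Expanding the compensator and using $\|K_l\|_*\le C$, we get
\[
\max_l|J_l^{22}-\Pi_l|\le C\mu\sum_i|x_i|+C\mu^2T=\OP(T^{1/7}).
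\]

For a given window, join $i\ne i'$ by an edge if $K_l(z_i,z_{i'})$ or $K_l(z_{i'},z_i)$ is non-zero for some $l$ in the window. Let $\mathcal W$ consist of the windows with at least one edge. By Lemma~\ref{lem:kernel}, the indicator of an edge is bounded by a kernel $F$ with $\|F\|_*\le C$. The $z_i$ form a Poisson process with intensity $\bar\nu\le c_4T^{-4/7}$. By the Mecke formula, the expected numbers of edges, of sets of eight disjoint edges, and of stars with three edges are at most
\[
CT\bar\nu^2\le CT^{-1/7},\qquad C(T\bar\nu^2)^8\le CT^{-8/7},\qquad CT\bar\nu^4\le CT^{-9/7},
\]
respectively. With probability tending to one, no window contains either of the last two configurations. Every window then has at most $21$ edges, so $\max_l|\Pi_l|\le42\sqrt T$.
\end{proof}

\subsection{Proof of the Gumbel limit}
Constants may now depend on $a$, $x$ and the sampling scheme. Let $\bar\Phi$ be the standard normal tail, and recall that
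\begin{equation}\label{eq:mills}
\bar\Phi(y)\le\bar\Phi(u)e^{-(y^2-u^2)/2},\qquad y\ge u\ge0.
\end{equation}
We use the following classical facts; see \cite{Pic}, \cite[Appendix]{BR}, \cite[Chapter~12]{LLR} and \cite{Pit}. Let $\xi$ be a stationary standard Gaussian process whose correlation function is $1-\kappa|h|+\mathrm o(h)$ at zero and $\mathrm O(1/h)$ at infinity. Then, as $u\to\infty$,
\begin{equation}\label{eq:pick}
\Pb\Big(\sup_{[0,1]}\xi>u\Big)\sim\kappa u^2\bar\Phi(u),\qquad
\Pb\Big(\sup_{[0,s]}|\xi|\le u\Big)\to e^{-\tau}\quad\text{if }2\kappa su^2\bar\Phi(u)\to\tau\in(0,\infty).
\end{equation}
The second limit is unchanged if the supremum is restricted to a grid of mesh $\mathrm o(u^{-2})$.

\begin{proof}[Proof of Theorem~\ref{thm:gumbel}]
The first assertion follows from \eqref{eq:gumbel} by passing to subsequences, so we prove \eqref{eq:gumbel}. Write $H=H_n\wedge T$, $\Lambda=\Lambda_n$, $\lambda=\lambda_n$ and $u=u_n(x)$. We have $\log\Lambda\sim\log H$ and $c\lambda^{-2}\le\kappa_n\le C$. Hence $u\sim\lambda$, and
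\begin{equation}\label{eq:level}
2\Lambda\kappa_n\lambda^2\bar\Phi(u)\to e^{-x}.
\end{equation}
The limit in \eqref{eq:gumbel} is continuous in $x$, so errors of order $\oP(1/\lambda)$ can be ignored.

\subsubsection*{Step 1: The Gaussian sequence}
For $h\downarrow0$,
\[
\sigma^2-\rho(h)=\frac12\int_0^h\{a(s)+a(h-s)\}^2ds+\int_0^\infty\{a(s)-a(s+h)\}^2ds=2a(0)^2h+\mathrm o(h),
\]
because the last integral is at most $\omega(h)a(0)h$. Also $|\rho(h)|\le4|A|a(|h|/2)=\mathrm O(1/|h|)$. Thus \eqref{eq:pick} applies to $Y/\sigma$. Since $|\alpha|$ is not periodic, $|\rho(h)|<\sigma^2$ for $h\neq0$. Therefore
\begin{equation}\label{eq:gap}
\sigma^2-|\rho(h)|\ge c\min(|h|,1).
\end{equation}
Furthermore,
\[
e_n^2:=\sigma^2-\sigma_n^2=\|\alpha-\alpha_n\|_2^2\le2\omega(\Delta)a(0)\Delta=\mathrm o(\Delta).
\]
This proves the last sentence of the theorem.

Let $m=\lambda^6$, and define $Y_n^\circ$ like $Y_n$ with the kernel $\alpha_n\mathbf 1_{[-m,m]}$. Its values at times at least $2m$ apart are independent. By \eqref{eq:alpha}, $\Var(Y_n(l)-Y_n^\circ(l))\le C/m$. Hence \eqref{eq:dudley} gives
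\begin{equation}\label{eq:trunc}
\max_{|l|\Delta\le H+1}|Y_n(l)-Y_n^\circ(l)|=\OP(\lambda^{-2}).
\end{equation}
Let $\mathcal S$ be the set of lags with $m\le l\Delta\le H$. On $\mathcal S$, the sequence $\tilde Y(l)=(Y_n^\circ(l)-Y_n^\circ(-l-1))/\sqrt2$ has the same covariances, and hence the same law, as $Y_n^\circ$. By \eqref{eq:trunc},
\begin{equation}\label{eq:couple}
\max_{\mathcal S}|N_l-w_l\tilde Y(l)|=\OP(\lambda^{-2}).
\end{equation}

\subsubsection*{Step 2: Exceedances of a constant level}
We claim that, for every window,
\begin{equation}\label{eq:window}
\Pb\Big(\max_{l\in\text{window}}|Y_n(l)|>\sigma_ny\Big)\le C\kappa_n\lambda^2\bar\Phi(y),\qquad\lambda/2\le y\le2\lambda .
\end{equation}
We also claim that, for intervals $I_n\subset[0,H]$ with $|I_n|/\Lambda\to\theta\in[0,\infty)$,
\begin{equation}\label{eq:const}
\Pb\Big(\max_{l\Delta\in I_n}|Y_n^\circ(l)|\le\sigma_nu\Big)\to\exp(-\theta e^{-x}).
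\end{equation}
The case $\theta=0$ follows from \eqref{eq:level}, \eqref{eq:trunc} and \eqref{eq:window}, so let $\theta>0$.

\emph{The case $\delta=0$.} By \eqref{eq:trunc}, it suffices to prove \eqref{eq:const} for $Y_n$. The difference $\mathcal R(l)=Y(l\Delta)-Y_n(l)$ has variance $e_n^2=\mathrm o(\lambda^{-2})$. It is independent of the sequence $Y_n$, because $\alpha-\alpha_n$ integrates to zero over every sampling interval. By Anderson's inequality, maxima of $|Y_n|$ are stochastically smaller than the corresponding maxima of $|Y|$. With \eqref{eq:pick} and \eqref{eq:level}, this gives \eqref{eq:window} and the lower bound in \eqref{eq:const}.

For the upper bound, Gaussian regression gives $\E[\mathcal R(l)^2\mid Y(l\Delta)]\le e_n^2+e_n^4Y(l\Delta)^2/\sigma^4$. Hence
\[
\E\sum_{l\Delta\in I_n}\mathcal R(l)^2\,\mathbf 1\{|Y(l\Delta)|>\sigma u\}\le C\frac\Lambda\Delta\bar\Phi(u)e_n^2\le C\frac{e_n^2}{\Delta\lambda^2}=\mathrm o(\lambda^{-2}).
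\]
So, at all grid points where $|Y|$ exceeds $\sigma u$, the sequence $|Y_n|$ exceeds $\sigma u-\oP(1/\lambda)$. Now apply the grid version of \eqref{eq:pick}.

\emph{The case $\delta>0$.} Here \eqref{eq:window} is a union bound. For \eqref{eq:const} we use a cluster argument of the type found in \cite{HHR}. Let $\xi_l$ be $Y_n^\circ(l)$ scaled to unit variance, and let $r_n(j)$ be its correlation function. The variance of $Y_n^\circ$ is $\sigma_n^2+\mathrm O(\lambda^{-6})$, so we may work with $\xi_l$ at level $u$. Since $1/m=\mathrm o(\Delta)$, we have $\|Y_n^\circ(l)-Y(l\Delta)\|_2=\mathrm o(\sqrt\Delta)$. By Step~1,
\[
1-r_n(j)\sim\kappa j\Delta\quad\text{for fixed }j\ge1,\qquad1-|r_n(j)|\ge c\min(j\Delta,1)\quad\text{for all }j\ge1.
\]
Put $p_n=2\bar\Phi(u)$ and $q=\lceil2m/\Delta\rceil\le C\lambda^8$. Let $\iota_l$ be the indicator of the event that $|\xi_l|>u$ and $|\xi_{l+j}|\le u$ for $1\le j\le q$. Considering $\xi_0\pm\xi_j$ and using \eqref{eq:mills}, we get
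\[
\Pb(|\xi_j|>u\mid|\xi_0|>u)\le2e^{-u^2(1-|r_n(j)|)/4}.
\]
The sum of these bounds over $j_0<j\le q$ tends to zero as $n\to\infty$ and then $j_0\to\infty$. If $\delta=\infty$, it does so already for $j_0=0$.

Now let $\delta<\infty$ and $d=\kappa\delta$. Conditionally on $\xi_0>u$, the variable $u(\xi_0-u)$ converges in law to $\mathcal E$. The residuals $u(\xi_j-r_n(j)\xi_0)$ are independent of $\xi_0$, and their covariances converge to $2d\min(j,j')$. So $u(\xi_j-u)$ converges, jointly in $j\le j_0$, to $\mathcal E+\sqrt{2d}\,W(j)-dj$. In both cases we conclude that $\E\iota_0\sim\vartheta(\kappa\delta)p_n$. By \eqref{eq:level}, $\sum_{l\Delta\in I_n}\E\iota_l\to\theta e^{-x}$.

Each $\iota_l$ is independent of the family $\{\iota_{l'}:|l-l'|\ge2q\}$, and $\E\iota_l\iota_{l'}\le p_n^2$ for $l\ne l'$. By the Chen--Stein bound \cite[Theorem~1]{AGG}, the total variation distance of $\sum_{l\Delta\in I_n}\iota_l$ from a Poisson law with the same mean is at most $C(\Lambda/\Delta)qp_n^2\le Cm/\Lambda\to0$. If $I_n$ contains an exceedance but the sum vanishes, there is an exceedance among the $q$ indices following $I_n$. This has probability at most $qp_n\to0$, and \eqref{eq:const} follows.

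\subsubsection*{Step 3: The decreasing variance}
We show that
\begin{equation}\label{eq:weights}
\Pb\Big(\max_{\mathcal S}w_l|Y_n^\circ(l)|\le\sigma_nu\Big)\to\exp(-e^{-x}).
\end{equation}
Passing to a subsequence, assume that $H\log T/T\to\chi\in[0,\infty]$. Write $l\Delta=sT/\log T$. Uniformly for bounded $s$,
\[
u/w_l=u_n\Big(x+\frac{\lambda^2}{2\log T}\,s+\mathrm o(1)\Big).
\]
If $\chi=0$, then $s\to0$ uniformly and $H\sim\Lambda$, so \eqref{eq:const} gives \eqref{eq:weights}.

If $\chi>0$, then $\lambda^2\sim2\log T$ and $\Lambda\sim(1-e^{-\chi})T/\log T$. Fix $s_0$ and divide the range $s\le s_0$ into finitely many short intervals. Delete gaps of length $2m$ in time between them; these are negligible by the case $\theta=0$. The maxima over the remaining pieces are independent. On each piece we bound the level from above and below and apply \eqref{eq:const}. Refining the division shows that the probability of no exceedance in $s\le s_0$ tends to
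\[
\exp\Big(-\frac{e^{-x}}{1-e^{-\chi}}\int_0^{s_0\wedge\chi}e^{-s}ds\Big).
\]
This settles the case $\chi<\infty$. If $\chi=\infty$, note that $w_l^{-2}\ge1+j/T$ in the $j$th window. By \eqref{eq:mills}, \eqref{eq:level}, \eqref{eq:trunc} and \eqref{eq:window}, the probability of an exceedance in $s>s_0$ is at most
\[
\frac C\Lambda\sum_{j\ge s_0T/\log T-1}e^{-u_n(x-1)^2j/(2T)}+\mathrm o(1)\le Ce^{-s_0/2}+\mathrm o(1).
\]
Letting $s_0\to\infty$ proves \eqref{eq:weights}.

\subsubsection*{Step 4: Return to the estimator}
By \eqref{eq:couple}, \eqref{eq:weights} and Lemma~\ref{lem:gauss}, the limit \eqref{eq:gumbel} holds for $T^{-1/2}\max_{\mathcal S}|J_l^{11}|$. By \eqref{eq:tau}, $\tau_l\le CT/m$ on $\mathcal S$. Doob's inequality for $S$ gives
\[
T^{-1/2}\max_l|M_l|=\OP(1),\qquad T^{-1/2}\max_{\mathcal S}|M_l|=\OP(\lambda^{-3}).
\]
By Lemma~\ref{lem:big}, $Z_n$ and $T^{-1/2}J^{11}$ thus differ by $\OP(1)$ uniformly over all lags. They differ by $\oP(1/\lambda)$ uniformly over the lags of $\mathcal S$ outside $\mathcal W$.

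It remains to show that the other lags do not matter. On the lags with $l\Delta<m$, Lemma~\ref{lem:gauss} and \eqref{eq:dudley} give $T^{-1/2}\max|J_l^{11}|=\OP(\sqrt{\log m})=\oP(\lambda)$.

The expected number of windows of $\mathcal W$ in $[0,H]$ is at most $CHT^{-1/7}\le CH^{6/7}$. So there are at most $H^{7/8}$ of them with probability tending to one. Condition on such a family $\mathcal W$, which is independent of $L_1$. By \eqref{eq:window}, the maximum of $|Y_n|$ over these windows exceeds $0.95\sigma_n\lambda$ with probability at most $CH^{7/8}\lambda^2\Lambda^{-0.9}\to0$. By \eqref{eq:trunc}, \eqref{eq:couple} and Lemma~\ref{lem:gauss}, $T^{-1/2}|J_l^{11}|$ stays below $0.96\sigma_n\lambda$ on the lags of $\mathcal S$ in $\mathcal W$, with probability tending to one.

Hence, with probability tending to one, neither $|Z_n|$ nor $T^{-1/2}|J^{11}|$ reaches $0.97\sigma_n\lambda$ on these two sets of lags. Since $u\sim\lambda$, the proof is complete.
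\end{proof}

\subsection{Proofs of the feasible results}
\begin{proof}[Proof of Corollaries~\ref{cor:band} and~\ref{cor:test}]
In both cases $\omega(\Delta)=\mathrm O(T^{-1/2})$. Subadditivity gives $\omega(\Delta)\ge c\Delta$, so $\delta=0$. By Theorem~\ref{thm:gumbel}, $D_n=\sup_{t\ge0}|\hat a(t)-a(t)|=\OP(\sqrt{\log T/T})$. Using \eqref{eq:alpha},
\[
|\hat\sigma^2-\sigma^2|\le4|A|D_n+2\sqrt T\,D_n^2+2|A|^2/\sqrt T=\oP(\lambda_n^{-2}).
\]
Since also $\hat a(0)\toP a(0)$, we get $\hat\sigma\hat u_n(x)=\sigma u_n(x)+\oP(1/\lambda_n)$. Corollary~\ref{cor:band} follows, because there $\sqrt T\sup|a_n-a|=\mathrm o(1/\lambda_n)$.

In Corollary~\ref{cor:test}, $\sqrt T\sup|\tilde a-a_n|=\OP(1)$. By Theorem~\ref{thm:gumbel}, $\sup_{t\le T^{2/3}}|Z_n(t)|=(\sqrt{2/3}+\oP(1))\sigma\lambda_n$, so these lags do not affect the limit. For $t>T^{2/3}$, monotonicity gives $\sqrt T(\tilde a(t)+a_n(t))=\OP(T^{-1/6})$ uniformly. The claim now follows from \eqref{eq:gumbel}.
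\end{proof}

\subsection{Proof of the minimax rate}
\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
\emph{Part 1.} Lemmas~\ref{lem:gauss} and~\ref{lem:big}, \eqref{eq:dudley} and Doob's inequality for $S$ give $\sup_{t\le H_n}|Z_n(t)|=\OP(\sqrt T\,r_n)$. All constants in these bounds are uniform over $\mathcal A$. Moreover, $\sup|a_n-a|\le4\Delta=\mathrm O(T^{-1/2})$.

\emph{Part 2.} Fix a smooth $\varphi$ with compact support in $(0,1)$ and $\sup|\varphi'|=2$. Let $k=\lfloor(H_n\wedge T)^{1/7}\rfloor$ and $\epsilon=cr_n$, and set
\[
a^{(0)}(t)=e^{-t}+(1+t)^{-2},\qquad a^{(j)}(t)=a^{(0)}(t)-\epsilon\varphi'(t-j+1),\quad1\le j\le k.
\]
On $[0,k]$ the slope of $a^{(0)}$ is at most $-2(1+k)^{-3}$, and $\epsilon k^3\to0$. So all $a^{(j)}$ belong to $\mathcal A$ for large $n$. Their mutual uniform distances on $[0,H_n]$ are at least $2\epsilon$.

Let $\Sigma_j$ be the covariance matrix of the sample under $a^{(j)}$. The entries of $\Sigma_j-\Sigma_0$ are values of the smooth function $\epsilon\varphi(|h|-j+1)$. Consider the linear map
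\[
\Omega x=\Big(x_0,\ \Big(\frac{x_i-e^{-\Delta}x_{i-1}}{\sqrt{1-e^{-2\Delta}}}\Big)_{1\le i\le n-1}\Big).
\]
It whitens the covariance function $e^{-|h|}$. Since $(1+|h|)^{-1}$ is also a covariance function, $\Omega\Sigma_0\Omega^\top\succeq I$.

By Taylor's formula, the entries of $\Omega(\Sigma_j-\Sigma_0)\Omega^\top$ are $\mathrm O(\epsilon\sqrt\Delta)$ in the first row and column, and $\mathrm O(\epsilon\Delta)$ elsewhere. Each row has $\mathrm O(1/\Delta)$ non-zero entries. This matrix therefore has operator norm $\mathrm O(\epsilon)$ and squared Hilbert--Schmidt norm $\mathrm O(\epsilon^2T)$. The same bounds hold after conjugation by the contraction $(\Omega\Sigma_0\Omega^\top)^{-1/2}$. If $\mu_i$ are the eigenvalues of the resulting matrix, the Kullback--Leibler divergence of the $j$th law from the zeroth is
\[
\frac12\sum_i\{\mu_i-\log(1+\mu_i)\}\le\sum_i\mu_i^2\le C\epsilon^2T\le8Cc^2\log(k+1).
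\]
For small $c$ this is at most $\frac1{20}\log(k+1)$. The claim follows from Fano's inequality if $k\ge2$, and from Le Cam's two-point bound if $k=1$; see \cite[Theorems~2.5 and~2.2]{Tsy}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AGG} Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 9--25.
\bibitem{BN11} Barndorff-Nielsen, O.~E. (2011). Stationary infinitely divisible processes. \emph{Braz. J. Probab. Stat.} 25, 294--322.
\bibitem{BNLSV} Barndorff-Nielsen, O.~E., Lunde, A., Shephard, N. and Veraart, A.~E.~D. (2014). Integer-valued trawl processes: a class of stationary infinitely divisible processes. \emph{Scand. J. Stat.} 41, 693--724.
\bibitem{BR} Bickel, P.~J. and Rosenblatt, M. (1973). On some global measures of the deviations of density function estimates. \emph{Ann. Statist.} 1, 1071--1095.
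\bibitem{CCK} Chernozhukov, V., Chetverikov, D. and Kato, K. (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} 41, 2786--2819.
\bibitem{DR} Davis, R. and Resnick, S. (1986). Limit theory for the sample covariance and correlation functions of moving averages. \emph{Ann. Statist.} 14, 533--558.
\bibitem{dlPG} de la Pe\~na, V.~H. and Gin\'e, E. (1999). \emph{Decoupling: From Dependence to Independence}. Springer.
\bibitem{G16} Goldenshluger, A. (2016). Nonparametric estimation of the service time distribution in the M/G/$\infty$ queue. \emph{Adv. in Appl. Probab.} 48, 1117--1138.
\bibitem{G18} Goldenshluger, A. (2018). The M/G/$\infty$ estimation problem revisited. \emph{Bernoulli} 24, 2531--2568.
\bibitem{HHR} Hsing, T., H\"usler, J. and Reiss, R.-D. (1996). The extremes of a triangular array of normal random variables. \emph{Ann. Appl. Probab.} 6, 671--686.
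\bibitem{K19} Koike, Y. (2017). Gaussian approximation of maxima of Wiener functionals and its application to high-frequency data. arXiv:1709.00353.
\bibitem{K23} Koike, Y. (2019). High-dimensional central limit theorems for homogeneous sums. arXiv:1902.03809.
\bibitem{LLR} Leadbetter, M.~R., Lindgren, G. and Rootz\'en, H. (1983). \emph{Extremes and Related Properties of Random Sequences and Processes}. Springer.
\bibitem{LS} Leonov, V.~P. and Shiryaev, A.~N. (1959). On a method of calculation of semi-invariants. \emph{Theory Probab. Appl.} 4, 319--329.
\bibitem{Mor} M\'oricz, F. (1976). Moment inequalities and the strong laws of large numbers. \emph{Z. Wahrsch. Verw. Gebiete} 35, 299--314.
\bibitem{Pic} Pickands, J. (1969). Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 145, 51--73.
\bibitem{Pit} Piterbarg, V.~I. (2004). Discrete and continuous time extremes of Gaussian processes. \emph{Extremes} 7, 161--177.
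\bibitem{Sauri} Sauri, O. (2025). Estimating non-linear functionals of trawl processes. arXiv:2508.19949.
\bibitem{SV} Sauri, O. and Veraart, A.~E.~D. (2022). Nonparametric estimation of trawl processes: Theory and applications. arXiv:2209.05894.
\bibitem{Tsy} Tsybakov, A.~B. (2009). \emph{Introduction to Nonparametric Estimation}. Springer.
\bibitem{XW} Xiao, H. and Wu, W.~B. (2011). Asymptotic inference of autocovariances of stationary processes. arXiv:1105.3423.
\end{thebibliography}
\end{document}
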